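# Reentrant localization in a composite potential: a sharp criterion and a number of transitions proportional to the period

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analytically study a chain in a composite potential, the sum of a cosine of period $q$ and amplitude $V$ and a quasi-periodic cosine of amplitude $\lambda$. Reentrant localization was found numerically in this model and attributed to mirror symmetry. We prove that a narrow isolated band localizes at $\lambda|F|=2\tau$, up to a controlled error, where $\tau$ is its effective hopping and $F$ is the form factor of its orbital. For large $q$ and any irrational wave vector, we then prove that an entire band can alternate between localized and extended a number of times proportional to $q$, as $V$ increases at fixed, suitably small $\lambda$. With mirror symmetry this happens in a finite fraction of all bands, and breaking the symmetry closes those windows. Mirror symmetry is nevertheless not necessary. The middle of the spectrum has at least of order $\ln q$ windows at asymmetric phases, and of order $q$ windows at the most asymmetric phase when $q$ is odd.

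## I. Introduction

Uncorrelated disorder localizes a particle in one dimension however weak it is [1]. A quasi-periodic potential needs a finite amplitude to do so, and in the Aubry-André (AA) model the threshold is twice the hopping [2]. With additional structure, such as dimerized bonds or a staggered potential, localized states can become extended again as an amplitude grows [3,4].

Wei [5] found this reentrance numerically in the AA chain with an added cosine of rational wave vector $\alpha$. For $\alpha=1/9$, one band has transitions at $V=3.15$, $4.28$ and $4.62$. A small shift of the periodic phase removes the last two, and Wei concluded that mirror symmetry is required. Several successive reentrances have also been seen numerically [5,6].

Recent work has clarified the mechanism in lattices with two or three orbitals per cell. Chang *et al.* followed spectral edges of dimer chains through branches of the Lyapunov exponent [7]. Wang *et al.* traced two windows of a trimer ladder to a cancellation of the modulation within a molecular orbital [8]. The closest result is that of Yildiz and Tanatar [9], who proved reentrance for weakly coupled dimers carrying modulations of opposite sign. Their proof gives one window, covers one third of a band, and does not locate the transitions.

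In this work we treat the composite potential of Ref. [5], with uniform hopping. We take the idea of orbital cancellation from Refs. [8,9] and, like Ref. [9], use Avila's quantization of slopes [10]. We obtain three results:

1. An asymptotically sharp transition criterion, valid for a whole band and any periodic component.
2. A proof that the number of reentrant windows of one band can grow linearly with the period, with an explicit coefficient.
3. A proof that mirror symmetry controls the windows of one family of bands but is not required in general.

## II. Model

We consider the infinite chain

$$
(H\psi)_j=-\psi_{j+1}-\psi_{j-1}+[U_j+\lambda\cos(kj+\theta)]\psi_j,\qquad U_j=V\cos(2\pi j/q+\phi). \tag{1}
$$

Here $q\ge3$, $\lambda>0$, and $k=2\pi\beta$ with $\beta\in(0,1)$ irrational. The periodic component has a mirror center exactly when $\sin q\phi=0$. We write $H_0$ for the Hamiltonian at $\lambda=0$.

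Let $\Lambda(\epsilon)$ be the Lyapunov exponent per $q$ sites at energy $E$ and complex phase $\theta+i\epsilon$, averaged over $\theta$. The physical exponent is $\gamma=\Lambda(0)/q$. We use three known facts [10,11].

- **(F1)** $\Lambda$ is nonnegative, even, convex and piecewise linear, with integer slopes.
- **(F2)** If $E$ is in the spectrum, $\Lambda$ is not a positive constant near $\epsilon=0$.
- **(F3)** If $E$ is in the spectrum, $H\psi=E\psi$ has a nonzero bounded solution for some real $\theta$.

A spectral energy is *localized* if $\gamma>0$. As in Ref. [9], it is *extended* if $\Lambda$ vanishes near $\epsilon=0$, which excludes critical states. A band has $n$ *reentrant windows* if there are amplitudes $v_0<v_1<\dots<v_{2n}$ such that all its energies are localized at $V=v_0,v_2,\dots$ and extended at $V=v_1,v_3,\dots$. This is the band-wise notion of Ref. [5].

Let $\Delta(E)$ be the trace of the one-period transfer matrix of $H_0$. Band $b$ of $H_0$ contains one simple zero $E_b$ of $\Delta$. Define

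$$
\tau=1/|\Delta'(E_b)|,\qquad g=\min_{b'\ne b}|E_b-E_{b'}|.
$$

Choose a reference site $j_0$. Let $K$ be $H_0$ restricted to $j_0<j<j_0+q$, and let $\delta$ be the distance from $E_b$ to the spectrum of $K$. Appendix A shows that $\delta>0$ and that $H_0$, restricted to the box $B=\{j:|j-j_0|<q\}$, has a real eigenvector $\chi$ of energy $E_b$ with $\chi_{j_0}=1$. The form factor of this orbital is

$$
F=\frac1N\sum_j\chi_j^2e^{ikj},\qquad N=\sum_j\chi_j^2 . \tag{2}
$$

## III. Results

Projecting onto one band gives an AA chain with hopping $\tau$ and amplitude $\lambda|F|$, as in the usual tight-binding treatment of bichromatic lattices [12]. Our first result controls this approximation, also where $F$ vanishes. Related asymptotics are known for adiabatic continuum operators [13]. Set

$$
\kappa=\frac{\lambda|F|}{2\tau},\qquad s=\max\Big(\tau,\frac{\lambda|F|}2\Big),\qquad \rho=\frac{q(\lambda+s)^2}{s\,\delta}. \tag{3}
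$$

**Theorem 1.** *There are absolute constants $\rho_0,C>0$ such that the following holds for any real $q$-periodic $U$ and any irrational $\beta$. If $\rho\le\rho_0$, band $b$ remains isolated in the spectrum of $H$, and all its energies satisfy*

$$
|q\gamma(E)-\max(0,\ln\kappa)|\le C\sqrt\rho . \tag{4}
$$

*The whole band is extended if $\kappa<1-C\sqrt\rho$ and localized if $\kappa>1+C\sqrt\rho$.*

The proof is in Appendix A. The quantities in Eq. (3) are continuous in $V$, $\phi$ and $\lambda$, so the phases found below occupy open sets of parameters.

As an illustration, take the seventh band of Ref. [5], with $q=9$, $\phi=0$, $\lambda=0.007$ and $\beta=(\sqrt5-1)/2$. For $j_0=0$ the orbital is even. The ratios $r_j=\chi_j/\chi_{j-1}$ obey $r_j=1/(U_j-E_b-r_{j+1})$, with $r_9=0$ and $U_0-E_b=2r_1$, and $\tau=|\chi_8|/N$. Evaluating this continued fraction by hand at the three reported transitions gives:

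| $V$ | $E_b$ | $\chi_1$ | $\chi_2$ | $\chi_3$ | $\tau$ | $F$ | $\kappa$ |
|---|---|---|---|---|---|---|---|
| 3.15 | 1.860 | 0.6449 | −0.6434 | 0.2000 | $6.55\times10^{-4}$ | 0.184 | 0.98 |
| 4.28 | 2.647 | 0.8167 | −0.4839 | 0.1044 | $8.88\times10^{-5}$ | 0.0249 | 0.98 |
| 4.62 | 2.901 | 0.8594 | −0.4519 | 0.0891 | $5.32\times10^{-5}$ | −0.0152 | 1.00 |

All three lie at $\kappa\approx1$, and $F$ changes sign inside the window. This is only a consistency check, since $\rho$ is not small for these parameters.

Next we turn to long periods. Put $h=2\pi/q$ and $x_j=hj+\phi$. For $|E|<V-2$, define

$$
x(p)=\arccos\frac{E+2\cos p}{V},\qquad \bar x(E,V)=\frac1{2\pi}\int_{-\pi}^{\pi}x(p)\,dp .
$$

The classically allowed positions are $\pm[x(0),x(\pi)]$ modulo $2\pi$, on the two slopes of the cosine. The states there resemble Wannier-Stark states [14]. They are separated by barriers around the maximum and the minimum of $U$, with actions

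$$
\sigma_\pm=\frac1{2\pi}\int_{\pm(V\cos x-E)>2}\operatorname{arccosh}\frac{|V\cos x-E|}{2}\,dx,\qquad \sigma_++\sigma_-=\Gamma\equiv\ln\frac V2 . \tag{5}
$$

The integral runs over one period. The sum rule follows by averaging $\ln|V\cos x-2\cos p-E|$ over $x$ and $p$ in either order. The conditions $E>0$, $\bar x<\pi/2$ and $\sigma_+<\sigma_-$ are equivalent.

We label bands by a lattice position $x_m\in(0,\pi)$ and define $E_*(V)$ by $\bar x(E_*,V)=x_m$. We fix closed intervals $\mathcal A\subset(0,\pi)$ and $[V_1,V_2]$ such that $|E_*|<V-2$ for all $x_m\in\mathcal A$ and $V\in[V_1,V_2]$. From now on, functions of $E$ are evaluated at $E_*$. Appendix B shows that the form factor is governed by

$$
\mathcal G=\sqrt h\,\big[A_1e^{i(\Phi_1/h+\pi/4)}+A_2e^{i(\Phi_2/h-\pi/4)}\big], \tag{6}
$$

where, with $p_1=0$, $p_2=\pi$ and $Z=\int_{-\pi}^\pi dp/\sin x(p)$,

$$
\Phi_i=\int_{p_i-k/2}^{p_i+k/2}x(p)\,dp,\qquad A_i=\frac1Z\sqrt{\frac{\pi V}{2\sin(k/2)\,\sin x(p_i+k/2)}} .
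$$

As functions of $V$, the phases satisfy $\Phi_1'>0>\Phi_2'$. The amplitudes are equal only when $E_*=0$. The oscillation in Eq. (6) is a static relative of the Bessel factor that renormalizes the hopping in driven lattices [15].

With mirror symmetry, the orbital is shared between the two slopes. Its form factor follows $\operatorname{Re}\mathcal G$ and must vanish repeatedly.

**Theorem 2.** *Let $\sin q\phi=0$ and $\lambda=e^{-\ell q}$, where $\Gamma/2<\ell<\sigma_-$ throughout $\mathcal A\times[V_1,V_2]$. For all sufficiently large $q$, each label $x_m\in\mathcal A$ belongs to two bands, and each of these has at least*

$$
\frac{q}{2\pi^2}\,|\Phi_i(V_2)-\Phi_i(V_1)|-2 \tag{7}
$$

*reentrant windows in $[V_1,V_2]$. Here $i$ is the index of the larger amplitude $A_i$.*

Such an $\ell$ and such a rectangle exist around every point with $0<E_*<V-2$, because $\sigma_->\Gamma/2$ there. Thus one value of $\lambda$ produces a number of windows proportional to $q$ in each of a finite fraction of the bands. Negative energies follow from $\psi_j\to(-1)^j\psi_j$ with $\phi$ and $\theta$ shifted by $\pi$.

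Without mirror symmetry, the orbital occupies one slope and its form factor follows $\mathcal G$ itself. Cancellation then needs $A_1\approx A_2$, which holds in the middle of the spectrum. Define

$$
\Theta(V)=\int_{-k/2}^{k/2}\arcsin\frac{2\cos p}{V}\,dp .
$$

**Theorem 3.** *Fix $s_0>0$, assume $|\sin q\phi|\ge s_0$, and let $q$ be sufficiently large. The positive constants $c,C$ below do not depend on $q$.*

*(a) Let $\pi/2\notin\mathcal A$ and $0<\lambda\le q^{-4}$, and put $V_c=2(\lambda\sqrt q)^{-1/q}$. Within $[V_1,V_2]$, every band with label in $\mathcal A$ is extended for $V<V_c-C/q$ and localized for $V>V_c+C/q$.*

*(b) Let $V_0>2$ and $\lambda=q^{-1/4}(2/V_0)^q$. The band whose label is nearest to $\pi/2$ has at least $c\ln q$ reentrant windows in $|V-V_0|\le V_0\ln q/(5q)$.*

*(c) Let $q$ be odd, $\phi=\pi/2$ and $\lambda=e^{-\ell q}$, with $\tfrac12\ln(V_2/2)<\ell<\ln(V_1/2)$. The middle band has at least*

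$$
\frac q{2\pi^2}\,[\Theta(V_1)-\Theta(V_2)]-2 \tag{8}
$$

*reentrant windows in $[V_1,V_2]$. In this interval it is localized unless $V$ is within $Cq^{-3/2}$ of a solution of $\Theta(V)=(n+\tfrac34)\pi h$ with integer $n$.*

Theorems 2 and 3 are proved in Appendix C. For the parameters of Theorem 2, $V_c\to2e^\ell<V_1$. Part (a) therefore shows that detuning $\phi$ by a fixed fraction of $\pi/q$ closes all those windows. This is the kind of phase sensitivity reported in Ref. [5].

Parts (b) and (c) show that mirror symmetry is not a necessary condition. In part (c), $|\sin q\phi|=1$, so $\phi$ is as far as possible from the symmetric values. The form factor is real for another reason: $U$ is odd, and particle-hole symmetry makes the density of the middle orbital even.

Expanding the arcsine gives a series with positive terms, so $\Theta(V_1)-\Theta(V_2)\ge4\sin(\pi\beta)(V_1^{-1}-V_2^{-1})$. For the golden mean, $\phi=\pi/2$ and $\lambda=e^{-0.37q}$, the middle band therefore has at least $q/64-2$ windows in $3\le V\le4$ for all large odd $q$.

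## IV. Conclusion

We have shown that a narrow band in a composite potential is extended or localized according to whether $\lambda|F|$ is below or above $2\tau$. Zeros of $F$ produce reentrant windows, and a long period supplies a number of zeros proportional to $q$. Mirror symmetry is one way to make $F$ real and so force such zeros. Near the middle of the spectrum, reentrance occurs without it.

The windows are established for large $q$ and exponentially small $\lambda$, and we have not computed how large $q$ must be. Our statements concern Lyapunov exponents of individual bands. We do not determine the spectral measures, nor claim that all bands are localized simultaneously between windows.

## Appendix A: Lyapunov exponent of a narrow band

We prove Theorem 1. All constants in this appendix are absolute.

**Exact decimation.** Put $u_n=\psi_{j_0+nq}$. Let $Q_n$ be the determinant of $H-E$ on the $q-1$ sites between $j_0+nq$ and $j_0+(n+1)q$. The corner element of the inverse of this block is $1/Q_n$. Eliminating these sites gives

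$$
\frac{u_{n+1}}{Q_n}+\frac{u_{n-1}}{Q_{n-1}}=d_nu_n . \tag{A1}
$$

Here $d_n$ is the Schur complement at the central site of $H-E$ on $B+nq$. It equals the determinant on that box divided by $Q_nQ_{n-1}$.

At $\lambda=0$, Eq. (A1) gives $\Delta=Qd$, so the box determinant is $Q\Delta$. The box eigenvalues are therefore the $E_{b'}$ and the eigenvalues of $K$. By Floquet theory, $K$ has one eigenvalue in the closure of each of the $q-1$ gaps [16]. Hence $\delta>0$, and all other bands and box eigenvalues are at distance at least $\delta$ from $E_b$. Also $\chi_{j_0}\neq0$, since otherwise $E_b$ would be an eigenvalue of $K$.

**Expansion.** Write $\theta_n=\theta+nqk$, and let $X$ be the diagonal matrix on $B$ with entries $\lambda\cos(kj+\theta_n)+E_b-E$. Suppose $\|X\|\le z\le\delta/(2q)$. Replacing the basis vector at $j_0$ by $\chi$ leaves the Schur complement unchanged, so

$$
d_n=\chi^TX\chi-(X\chi)'^{\,T}\,(K\oplus K-E_b+X')^{-1}(X\chi)' .
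$$

Primes denote omission of the site $j_0$. With $Q^0=\det(K-E_b)$, we obtain

$$
d_n=N\Big[E_b-E+\frac\lambda2\big(Fe^{i\theta_n}+\bar Fe^{-i\theta_n}\big)+O(z^2/\delta)\Big],\qquad Q_n=Q^0\,[1+O(qz/\delta)] . \tag{A2}
$$

The second estimate comes from $\det(1+Y)=1+O(q\|Y\|)$ for a matrix $Y$ of size $q-1$ with $q\|Y\|\le1/2$. Both hold for complex $\theta$. Differentiating $\Delta=Qd$ at $E_b$ gives

$$
\tau=\frac1{N|Q^0|}=\frac{|\chi_{j_0+q-1}|}{N}.
$$

**Location of the band.** Note that $q(\lambda+s)/\delta\le\rho$. At $\lambda=0$, Eq. (A2) gives $|\Delta(E_b\pm3\tau)|=3+O(\rho)>2$, so the unperturbed band lies within $3\tau$ of $E_b$. The perturbation has norm at most $\lambda$, and $\lambda+3\tau\le3\rho\delta$. The band thus stays isolated and within $\lambda+3\tau$ of $E_b$.

Let $E$ be in this band, and take the bounded solution from (F3). Evaluate Eq. (A1) where $|u_n|$ is almost maximal, with $z=3(\lambda+s)$. This improves the bound to

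$$
|E-E_b|\le\lambda|F|+3\tau+O(\rho s)\le6s .
$$

**Growth at complex phase.** Let $0\le\operatorname{Im}\theta=\epsilon\le\epsilon_1\equiv-\tfrac12\ln\rho$. We can take $z=6(\lambda+s)e^\epsilon$. Then $qz/\delta\le6\sqrt\rho$ and $z^2/\delta\le36s$. With $\mu=s/\tau=\max(1,\kappa)$, Eq. (A2) gives

$$
|Q_nd_n|=\kappa e^\epsilon+O(\mu),\qquad |Q_n/Q_{n-1}|\le2 .
$$

Equation (A1) reads $u_{n+1}=Q_nd_nu_n-(Q_n/Q_{n-1})u_{n-1}$. Its growth rate is $\Lambda(\epsilon)$, because $(u_n,u_{n-1})$ is related to $(\psi_{j_0+nq},\psi_{j_0+nq-1})$ by a bounded matrix with bounded inverse.

In one step, $\max(|u_n|,|u_{n-1}|)$ grows by a factor of at most $\sup|Qd|+2$. If $\inf|Qd|\ge3$, a solution with $|u_0|\ge|u_{-1}|$ grows by a factor of at least $\inf|Qd|-2$ at every step. Thus

$$
\ln(\kappa e^\epsilon-C_1\mu)\le\Lambda(\epsilon)\le\ln(\kappa e^\epsilon+C_1\mu), \tag{A3}
$$

where the lower bound applies when its argument is at least one.

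**Return to real phase.** If $E$ is not extended, (F1) and (F2) imply that $\Lambda$ has slope at least one for $\epsilon>0$. Then

$$
0\le q\gamma\le\Lambda(\epsilon_1)-\epsilon_1\le\ln(\kappa+C_1\mu\sqrt\rho).
$$

This is impossible for $\kappa<1-C_1\sqrt\rho$, so in that case every energy of the band is extended. It also proves the upper bound on $q\gamma$ in Eq. (4), which is trivial at extended energies.

The lower bound is needed only for $\kappa\ge1$. Then Eq. (A3) gives $\Lambda(\epsilon)=\epsilon+\ln\kappa+O(\sqrt\rho)$ at $\epsilon=\epsilon_1-1$ and $\epsilon=\epsilon_1$. By convexity, the slope on $(0,\epsilon_1-1)$ is less than two, hence at most one. Therefore $q\gamma\ge\ln\kappa-O(\sqrt\rho)$. ∎

## Appendix B: Bands and form factors for long periods

We adapt the WKB method for Harper's equation [17]. Estimates are uniform on $\mathcal A\times[V_1,V_2]$. The symbol $\asymp$ denotes equality up to factors bounded above and below. The symbols $\lesssim$ and $\gtrsim$ denote inequalities up to a factor $e^{\nu q}$, where $\nu>0$ can be fixed arbitrarily small in advance.

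Let $R$ be $H_0$ on a ring of $q$ sites with $\psi_{j+q}=i\psi_j$. Then $\det(R-E)=\Delta(E)$, so its eigenvalues are the $E_b$. Denote its normalized eigenvectors by $\psi^b$, and choose $j_0$ where $|\psi^b|$ is largest.

**Lemma 1.** *With this choice, $\delta\ge g/(q+1)$. If $w$ is a real unit vector supported in $B$ with $\|(H_0-E_b)w\|\le\eta$, then $|F-\sum_jw_j^2e^{ikj}|\le3\eta/\delta$.*

*Proof.* By Cramer's rule,

$$
\sum_{b'}\frac{|\psi^{b'}_{j_0}|^2}{E_{b'}-E}=\frac{\det(K-E)}{\Delta(E)} .
$$

If $\delta<g$, the sum vanishes at an energy at distance $\delta$ from $E_b$. Since $|\psi^b_{j_0}|^2\ge1/q$, this requires $1/(q\delta)\le1/(g-\delta)$, which is the first claim. The part of $w$ orthogonal to $\chi$ has norm at most $\eta/\delta$. Hence $w$ is within $\sqrt2\,\eta/\delta$ of $\pm\chi/\sqrt N$, which gives the second. ∎

**Lemma 2.** *For large $q$ the following hold.*

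*(i) If $|\sin q\phi|\ge s_0$, each label belongs to one band. It has $g\asymp h$, and there is a function $G(V)$ with*

$$
G=\mathcal G+O(h),\qquad |Fe^{ik\phi/h}-G|\lesssim e^{-q\min(\sigma_+,\sigma_-)} .
$$

*For odd $q$, $\phi=\pi/2$ and $x_m=\pi/2$, the function $Ge^{-ik\phi/h}$ is real.*

*(ii) If $\sin q\phi=0$ and $\mathcal A\subset(0,\pi/2)$, each label belongs to two bands. Each has $g\gtrsim e^{-q\sigma_+}$, and there is a real function $G(V)$ with*

$$
G=\operatorname{Re}\mathcal G+O(h),\qquad |Fe^{ik\phi/h}-G|\lesssim e^{-q\sigma_-}/g .
$$

*In both cases $g\tau\asymp h^2e^{-q\Gamma}$, and $G$ can be chosen continuous on any given $V$-interval of length $O(h)$.*

*Proof.* **Step 1: energies and hopping.** Expand a ring state as $\psi_j=\sum_pe^{-ipx_j/h}y(p)$, with $p$ on a grid of spacing $h$. The eigenvalue equation becomes

$$
\frac V2[y(p+h)+y(p-h)]=(E+2\cos p)\,y(p),\qquad y(p+2\pi)=e^{iq\phi}y(p). \tag{B1}
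$$

Let $D(E)$ be the trace of the $q$-step transfer matrix of this recurrence. Computing $\det(R-E)$ in this basis gives $\Delta=\pm(V/2)^q(D-2\cos q\phi)$.

The functions

$$
y_\pm(p)=[\sin x(p)]^{-1/2}\exp\Big[\pm\frac ih\int_0^px(p')\,dp'\Big]
$$

solve the recurrence with error $O(h^2)$, since the prefactor cancels the first-order term of the Taylor expansion. This remains true for complex $E=E_*+O(h)$, where $y_\pm$ stay bounded over a period.

Let $Y(p)$ have columns $(y_\pm(p),y_\pm(p-h))^T$. Its determinant is $2i+O(h)$. One transfer step therefore maps $Y(p)$ to $Y(p+h)[1+O(h^2)]$, and $q$ steps map it to $Y(p+2\pi)[1+O(h)]$. Since $y_\pm(p+2\pi)=e^{\pm iq\bar x}y_\pm(p)$,

$$
\Delta(E)=\pm2e^{q\Gamma}\,[\cos\zeta-\cos q\phi+O(h)],\qquad \zeta=q\,\bar x(E,V). \tag{B2}
$$

Here $|d\zeta/dE|\asymp q$ and $\zeta(E_*)=q\phi+2\pi m$.

In case (i), the zeros of $\cos\zeta-\cos q\phi$ are simple and uniformly separated. Rouché's theorem and Cauchy's estimate give one zero $E_b=E_*+O(h^2)$, with $g\asymp h$ and $|\Delta'(E_b)|\asymp qe^{q\Gamma}$.

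In case (ii), the zero is double. Then $\Delta$ has two zeros $E_b,E_{b'}$ within $O(h^{3/2})$ of $E_*$, and no others in the disc $|\zeta-\zeta(E_*)|\le\pi$. The quotient $\Delta/[(E-E_b)(E-E_{b'})]$ has modulus $\asymp q^2e^{q\Gamma}$ on the boundary. It has no zeros inside, so the same estimate holds there.

Both cases give $g\tau\asymp h^2e^{-q\Gamma}$. By continuity, the band indices do not change with $V$.

**Step 2: an approximate orbital.** At $E=E_*$ define

$$
f_j=(2\pi Z)^{-1/2}\int_{-\pi}^\pi y_+(p)\,e^{-ipx_j/h}\,dp .
$$

The integrand is periodic because $\bar x=x_m$. The vector $f$ is real and normalized, and Parseval's identity gives $\|(H_0-E_*)f\|=O(h^2)$. Repeated integration by parts shows that its norm outside any fixed neighborhood of $[x(0),x(\pi)]$ is smaller than every power of $h$. We call such errors negligible.

Parseval's identity also gives

$$
\sum_jf_j^2e^{ikx_j/h}=\frac1Z\int_{-\pi}^\pi\frac{e^{i\Phi(p)/h}\,dp}{\sqrt{\sin x(p-k/2)\,\sin x(p+k/2)}},\qquad \Phi(p)=\int_{p-k/2}^{p+k/2}x(p')\,dp' .
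$$

The derivative $\Phi'(p)$ vanishes only when $\sin p\,\sin(k/2)=0$, that is, at $p_1=0$ and $p_2=\pi$. There $\Phi''=\pm4\sin(k/2)/[V\sin x(p_i+k/2)]$, with the plus sign at $p_1$. Stationary phase yields

$$
\sum_jf_j^2e^{ikx_j/h}=\mathcal G+O(h^{3/2}). \tag{B3}
$$

**Step 3: an exponentially accurate orbital.** Fix a small margin $a>0$. Let $I$ consist of the sites with

$$
-x(0)+a<x_j<2\pi-x(\pi)-a\quad\text{in case (i)},\qquad |x_j|<2\pi-x(\pi)-a\quad\text{in case (ii)}.
$$

Each end of $I$ is reached through almost a whole barrier. We keep $I$ fixed while $V$ varies by $O(h)$.

At the maximum of $|\psi^b|$, the eigenvalue equation gives $|U_{j_0}-E_b|\le2$. We may therefore take $|x_{j_0}|\le x(\pi)+o(1)$, and then $I\subset B$.

Let $w$ be a real normalized eigenvector of $H_0$ restricted to $I$, with eigenvalue $e$. Assume $|e-E_*|\le c_0h$ for a small constant $c_0$. Consider an outer barrier, starting a distance $a$ beyond its turning point. There $t_j=|U_j-e|$ is bounded below by a constant larger than 2. The outward ratios $r_j$ of successive amplitudes $|w_j|$ satisfy

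$$
r_j\le1/(t_j-r_{j+1}),
$$

with $r=0$ beyond the end of $I$. This map is a contraction on $[0,1]$, and $t_j$ changes by $O(h)$ per site. Hence $r_j\le e^{-\operatorname{arccosh}(t_j/2)}+O(h)$. Multiplying these bounds and taking $a$ small gives, for $w$ extended by zero,

$$
\eta\equiv\|(H_0-e)w\|\lesssim\begin{cases}e^{-q\min(\sigma_+,\sigma_-)}&\text{(i)},\\ e^{-q\sigma_-}&\text{(ii)}.\end{cases} \tag{B4}
$$

To identify $w$, map it to the ring by $(Pw)_j=\sum_ni^{-n}w_{j+nq}$. This map intertwines $H_0$ and $R$. Truncate $f$ to $I$, and let $\tilde f$ be its reflection under $x\to-x$ in case (ii). These vectors are all concentrated in one period, so $P$ preserves their inner products up to negligible errors.

It follows that $e$ is within $O(\eta)$ of one of the ring eigenvalues found in Step 1. The vectors $Pw$, $Pf$ and, in case (ii), $P\tilde f$ all lie within $O(h)$ of the span of the corresponding eigenvectors, since the remaining levels are at distance of order $h$. This span has dimension one in case (i) and two in case (ii). In case (ii), $w$ also has definite parity. Up to sign, therefore,

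$$
w=f+O(h)\quad\text{(i)},\qquad w^\pm=(f\pm\tilde f)/\sqrt2+O(h)\quad\text{(ii)}. \tag{B5}
$$

By orthogonality, there is at most one such eigenvector of each type. There is at least one, with $e=E_*+O(h^2)$, because $f$ or $f\pm\tilde f$ is an approximate eigenvector. Consequently $w_j^2$ is continuous in $V$.

**Step 4: splitting in the mirror case.** Let $e^\pm$ be the eigenvalues of $w^\pm$. Apply Green's identity to the sites with $x_j>0$. It gives $|e^+-e^-|\ge c\,c_+c_-$, where $c>0$ is a constant and $c_\pm$ is the norm of $w^\pm$ on two adjacent sites at the mirror center. Indeed, the boundary term is $w^+_0w^-_1$ for a mirror at site 0, and $2w^+_0w^-_0$ for a mirror between sites $-1$ and $0$.

Each $|w^\pm|$ has a maximum of at least $(2q)^{-1/2}$, attained at a classically allowed site. The transfer matrix from the center to that site has norm $\lesssim e^{q\sigma_+/2}$. To see this, freeze the potential on blocks of $n$ sites. A frozen block has norm at most $Cn\exp[n\operatorname{arccosh}\max(1,t_j/2)]$. Now let $q\to\infty$ and then $n\to\infty$.

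Thus $c_\pm\gtrsim e^{-q\sigma_+/2}$ and $|e^+-e^-|\gtrsim e^{-q\sigma_+}$. This is much larger than $\eta$, because $\sigma_+<\sigma_-$. Hence $e^+$ and $e^-$ approximate different ring eigenvalues, and $g\gtrsim e^{-q\sigma_+}$. Since $e^+$ and $e^-$ do not cross, each band keeps its parity while $I$ is fixed.

**Step 5: the form factor.** Set $G=\sum_jw_j^2e^{ikx_j/h}$, using the orbital of the band in question. Equations (B3) and (B5) give the asymptotics of $G$, since $f$ and $\tilde f$ have negligible overlap. Lemma 1 and Eq. (B4) give the comparison with $F$. In case (ii), $w_j^2$ is symmetric under $x\to-x$, so $G$ is real.

Finally, let $\phi=\pi/2$ and $m=0$. Then $E_*=0$ and $I$ is symmetric about $j=0$. The map $w_j\to(-1)^jw_{-j}$ reverses the sign of $H_0$. Uniqueness of $w$ forces $e=0$ and $w_j^2=w_{-j}^2$. Hence $Ge^{-ik\phi/h}=\sum_jw_j^2e^{ikj}$ is real. ∎

## Appendix C: Counting the windows

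We first verify the properties of Eq. (6). At fixed label,

$$
\partial_Vx(p)=\frac{\cos x(p)-E_*'(V)}{V\sin x(p)} .
$$

This function has zero mean over $p$, and its numerator is strictly decreasing in $|p|$ on $[0,\pi]$. It therefore changes sign once, from positive to negative. This gives $\Phi_1'>0>\Phi_2'$ for $0<k<2\pi$.

Moreover, $V\cos x(p_i+k/2)=E_*\pm2\cos(k/2)$. Since $\beta\ne1/2$, we have $A_1=A_2$ exactly when $E_*=0$.

Lemma 1 and $\tau\le s\le\tau+\lambda$ give

$$
\rho\le\frac{4q^2}{g}\Big(\frac{\lambda^2}{s}+\lambda+\tau\Big)\le4q^2\Big(\frac{\lambda^2}{g\tau}+\frac{\lambda+\tau}{g}\Big). \tag{C1}
$$

**Proof of Theorem 2.** The hypothesis and Eq. (5) give $\sigma_+<\Gamma/2<\ell<\sigma_-$. By Lemma 2(ii),

$$
\tau\lesssim e^{-q\sigma_-},\qquad \frac{\lambda^2}{g\tau}\lesssim e^{-q(2\ell-\Gamma)},\qquad \frac{\lambda+\tau}g\lesssim e^{-q(\ell-\sigma_+)} .
$$

So $\rho\to0$ uniformly, and Theorem 1 applies on all of $[V_1,V_2]$.

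Consider the amplitudes $V$ at which the phase of the larger term in Eq. (6) is a multiple of $\pi$. There are at least $|\Phi_i(V_2)-\Phi_i(V_1)|/(\pi h)-1$ of them, spaced by $O(h)$. At these points, $G$ alternates in sign and

$$
|G|\ge|A_1-A_2|\sqrt h-O(h).
$$

Hence $\kappa\gtrsim e^{q(\sigma_--\ell)}\to\infty$, and the whole band is localized.

Between two consecutive points, the real continuous function $G$ has a zero. There

$$
\kappa\lesssim\frac{\lambda e^{-q\sigma_-}}{g\tau}\lesssim e^{-q(\ell-\sigma_+)}\to0,
$$

and the whole band is extended. Since $\pi h=2\pi^2/q$, this proves Eq. (7). ∎

**Proof of Theorem 3.** In all three parts, Lemma 2(i) gives $g\asymp h$, $\tau\asymp he^{-q\Gamma}$ and $|F|=|\mathcal G|+O(h)$.

(a) Here $|A_1-A_2|$ is bounded below, so $|F|\asymp\sqrt h$ and $s\ge c\lambda\sqrt h$. The first inequality in Eq. (C1) gives $\rho\le Cq^3(\lambda\sqrt q+\tau)\to0$. Also

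$$
\kappa\asymp\lambda\sqrt q\,(V/2)^q=(V/V_c)^q .
$$

Theorem 1 gives the claim when $C$ is large enough.

(b) Now $E_*=O(h)$, so $A_1-A_2=O(h)$ and

$$
|F|=2A_1\sqrt h\,\Big|\cos\Big(\frac{\Phi_2-\Phi_1}{2h}-\frac\pi4\Big)\Big|+O(h).
$$

On the stated interval, $\tfrac12q^{-1/5}\le(V/V_0)^q\le q^{1/5}$. Thus $\lambda/\tau$ is bounded by a power of $q$, while $\lambda$ and $\tau$ are exponentially small. Equation (C1) gives $\rho\to0$.

We have $\kappa\asymp q^{3/4}|F|(V/V_0)^q$. At the extrema of the cosine, $\kappa\ge cq^{1/20}$ and the band is localized. At its zeros, $\kappa\le Cq^{-1/20}$ and the band is extended. The argument of the cosine is monotone, with derivative of order $q$, on an interval of length of order $q^{-1}\ln q$. This gives at least $c\ln q$ windows.

(c) Take $x_m=\pi/2$. Then $E_*=0$, $\sigma_\pm=\Gamma/2$ and $\Phi_{1,2}=k\pi/2\mp\Theta$. The band has $E_b=0$ by particle-hole symmetry, so it is the middle band. Since $\Gamma/2<\ell<\Gamma$, Eq. (C1) gives $\rho\to0$. By Lemma 2(i),

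$$
Ge^{-ik\phi/h}=2A_1\sqrt h\,\cos(\Theta/h-\pi/4)+O(h),
$$

and the left side is real.

At a distance larger than $Ch^{3/2}$ from the zeros of the cosine, we have $|F|\ge h$. Then $\kappa\ge c\,e^{q(\Gamma-\ell)}\to\infty$, and the band is localized.

Between consecutive extrema of the cosine, $G$ vanishes. There

$$
\kappa\lesssim\frac{\lambda e^{-q\Gamma/2}}\tau\lesssim e^{-q(\ell-\Gamma/2)}\to0,
$$

and the band is extended. There are at least $[\Theta(V_1)-\Theta(V_2)]/(\pi h)-1$ extrema, which proves Eq. (8). ∎
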